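\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R^{n+1}}
\newcommand{\Hh}{\mathbb H^{n+1}}
\newcommand{\B}{\mathbb B}
\newcommand{\Kk}{\mathcal K}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Minkowski problem in hyperbolic space]{The Minkowski problem in hyperbolic space without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

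\begin{abstract}
We solve the equation $K=f(\nu)$ for closed, strictly convex hypersurfaces in $\Hh$ under conditions at infinity only, without barriers, symmetry or smallness. The method also shows that every smooth positive function on $\R$ with a positive limit at infinity, and every one on $\Hh$ with a limit larger than $1$, is the Gaussian curvature of a closed convex hypersurface.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Minkowski's problem asks for a closed, strictly convex hypersurface $M\subset\R$ whose Gaussian curvature is a given positive function of the exterior normal,
\begin{equation}
K_{|_M}=f(\nu).
\end{equation}
It has a solution precisely when
\begin{equation}\label{mink}
\int_{S^n}\frac{\xi}{f(\xi)}\,d\xi=0,
\end{equation}
cf.\ Minkowski \cite{Mi}, Cheng and Yau \cite{CY}, and the account in \cite{Sch}.

Gerhardt studied the problem in the other space forms. In $S^{n+1}$ he solved it, for a large class of curvature functions, when $f$ is invariant under a suitable group of isometries \cite{G1}. For the Gaussian curvature, Guang, Li and Wang \cite{GLW} later removed the invariance by a min-max argument.

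Hyperbolic space and de Sitter space are the hypersurfaces
\begin{equation}
\Hh=\{x:\spd xx=-1,\ x^0>0\},\qquad N=\{y:\spd yy=1\}
\end{equation}
of Minkowski space $\mathbb R^{n+1,1}$. The exterior normal of $M\subset\Hh$ at $x$ is a point $\tilde x\in N$. The Minkowski problem in $\Hh$ is therefore the equation
\begin{equation}\label{problem}
K_{|_M}=f(\tilde x)
\end{equation}
for a given function $f$ on $N$. Gerhardt \cite{G2} showed that it is equivalent to prescribing the curvature $f^{-1}$ on the polar hypersurface $M^*\subset N$. He solved it, again for a class of curvature functions, in the presence of barriers.

Convex barriers amount to two nested bodies, with $K\le f$ on the inner and $K\ge f$ on the outer boundary. This is a strong requirement. It already fails for constant $f$, as one sees by moving the inner body until it touches the outer one. We know of no general existence theorem for \eqref{problem} that assumes neither barriers nor symmetry. The problems in \cite{EGM,LX,Ch}, which use the horospherical Gau{\ss} map, and Alexandrov's problem in \cite{BC}, lead to different equations.

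In this paper we show that conditions at infinity suffice. We write the points of $N$ as
\begin{equation}\label{coord}
y=(1-s^2)^{-1/2}(s,\xi),\qquad -1<s<1,\quad \xi\in S^n,
\end{equation}
and compactify $N$ to $\bar N=[-1,1]\times S^n$. Since it costs nothing, we also admit a factor $w$ depending on the position. Our standing assumptions are $n\ge2$, $m\ge0$, $0<\alpha<1$, and
\begin{equation}\label{data}
\begin{aligned}
&f\in C^{m,\alpha}_{\rm loc}(N)\cap C^0(\bar N),\quad f>0\ \text{in }\bar N,\\
&0<w\in C^{m,\alpha}_{\rm loc}(\Hh),\quad w(x)\to1\ \text{as }x\to\infty.
\end{aligned}
\end{equation}
A point of $N$ is an oriented hyperplane of $\Hh$. When a hyperplane shrinks to the ideal point $\zeta\in S^n$, the function $f$ has two limits, one for each orientation:
\begin{equation}
f_+(\zeta)=f(1,\zeta),\qquad f_-(\zeta)=f(-1,-\zeta).
\end{equation}
If $f_+<1$, large spheres are outer barriers, and \cite{G2} reduces \eqref{problem} to the existence of an inner one. We treat the opposite case $f_+>1$, which contains the constant curvatures of all geodesic spheres.

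The integral in \eqref{mink} can be formed at each $x\in\Hh$, over the unit sphere $S_x\subset N$ of the tangent space. The resulting vector field is a gradient,
\begin{equation}\label{gradP}
\grad P(x)=\int_{S_x}\frac{y}{f(y)}\,dy,\qquad P(o)=0,\quad o=(1,0),
\end{equation}
and we call $P$ the \emph{Minkowski potential} of $f$. For $c>1$ let
\begin{equation}
e(c)=\abs{S^n}\max_{r>0}\int_0^r(c^{-1}\cosh^nt-\sinh^nt)\,dt;
\end{equation}
the maximum is attained when $\coth^nr=c$. For $x\ne o$ on the ray from $o$ to the ideal point $\zeta$ we put
\begin{equation}
E(x)=P(x)+e(f_+(\zeta)).
\end{equation}

Our main result is

\begin{thm}\label{main}
Let $f,w$ satisfy \eqref{data} and $f_+>1$. Suppose that $E(x)$ has a limit in $[-\infty,\infty]$ as $x\to\infty$. Then there is a closed, strictly convex hypersurface $M\subset\Hh$ of class $C^{m+2,\alpha}$ with
\begin{equation}\label{eq}
K_{|_M}=w(x)f(\tilde x).
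\end{equation}
\end{thm}

For $w=1$ the polar $M^*$ then solves the dual problem in $N$, cf.\ \cite[Section 4]{G2}.

\begin{cor}\label{cor}
Under the assumptions \eqref{data}, equation \eqref{eq} has a solution in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $f_+>1$, and $f_+(\zeta)\ne f_-(\zeta)$ for all $\zeta\in S^n$.
\item $f$ tends to a constant $c>1$ at infinity, and the integral in \eqref{gradP} vanishes for all $x$. The latter holds if $f$ does not depend on the orientation of the hyperplanes.
\end{enumerate}
In particular, every positive function in $C^{m,\alpha}_{\rm loc}(\Hh)$ with a finite limit $c>1$ at infinity is the Gaussian curvature of a closed, strictly convex hypersurface.
\end{cor}

In (i) the function $f$ is completely arbitrary on compact sets, while (ii) is the counterpart of Minkowski's theorem. The hypotheses of Theorem~\ref{main} cannot be omitted. There is no solution of \eqref{problem} for $f\le1$, and Section~\ref{S:obs} exhibits arbitrarily small perturbations of a constant $c>1$, with $P=0$ or with $f_\pm=c$, for which there is none either. We do not claim that the hypotheses are necessary, and we treat only the Gaussian curvature.

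The main difficulty is the lack of compactness. For $n\ge3$ the tube of radius $r$ about a geodesic has the constant curvature $K=\coth^{n-2}r>1$, so that solutions might not only drift to infinity but also become arbitrarily long. We prove that the second phenomenon never occurs.

\begin{thm}\label{compact}
Let $f,w$ satisfy \eqref{data} and $f_+>1$. Then the solutions of \eqref{eq} have uniformly bounded diameters. Every sequence of solutions has a subsequence that either converges to a solution in the Hausdorff metric, or tends to an ideal point $\zeta$ with $f_+(\zeta)=f_-(\zeta)$ and converges, up to isometries, to a geodesic sphere.
\end{thm}

The method also applies in $\R$. There Yau \cite[Problem 59]{Y} asked for conditions under which a function of the position is the curvature of a closed hypersurface. For the Gaussian curvature, Oliker \cite{O} gave an answer in terms of barriers. Tso \cite{T} found stable and Wang \cite{W} unstable solutions by variational methods, under further hypotheses on the function. We obtain

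\begin{thm}\label{euclid}
Let $0<f\in C^{m,\alpha}(S^n)$ satisfy \eqref{mink}. Let $0<w\in C^{m,\alpha}_{\rm loc}(\R)$ either have a finite positive limit at infinity or be periodic with respect to a lattice of full rank. Then $K_{|_M}=w(x)f(\nu)$ has a closed, strictly convex solution $M\subset\R$ of class $C^{m+2,\alpha}$.
\end{thm}

As in \cite{T,W,GLW}, the solutions are critical points of the difference of two volumes. Instead of a curvature flow we use deformations of nonsmooth convex bodies, in the spirit of the weak slope of \cite{CDM}. The essential modification is that only the \emph{outward} speed of a deformation is restricted. Almost critical bodies then satisfy the exact inequality $K\le wf$, which prevents collapsing and allows us to pass to a limit at the farthest point. The use of a barycenter to link at infinity comes from Benci and Cerami \cite{BeC}, and the localization at a degenerate level from Ghoussoub and Preiss \cite{GP}.

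Section~\ref{S:not} fixes the notation. In Section~\ref{S:bel} we define weak solutions by means of the Beltrami map, and Section~\ref{S:liou} contains a Liouville theorem. The functional, the a priori estimates and the deformations occupy Sections~\ref{S:fun}--\ref{S:def}, and Theorem~\ref{main} is proved in Section~\ref{S:ex}. The last two sections treat the obstructions and the Euclidean case.

\section{Notations and definitions}\label{S:not}

Except in Section~\ref{S:euc} we assume \eqref{data} and $f_+>1$, and we write
\begin{equation}
\phi=f^{-1},\qquad\phi_\pm=f_\pm^{-1}.
\end{equation}
Both $\phi$ and $w$ lie between positive constants.

A \emph{body} is a compact convex set with interior points. The bodies in $\Hh$, with the Hausdorff metric, form a locally compact space $\Kk$. We denote by $C_t$ the set of points at distance at most $t$ from $C$, which is again a body, and by $B_r(p)$ the closed geodesic ball. A hypersurface is \emph{strictly convex} if its principal curvatures are positive.

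In the coordinates \eqref{coord} the metric of $N$ is $-(1-s^2)^{-2}ds^2+(1-s^2)^{-1}d\xi^2$, and the volume element is
\begin{equation}
dy=\rho(s)\,ds\,d\xi,\qquad\rho(s)=(1-s^2)^{-\frac{n+2}2}.
\end{equation}
The isometries of $\Hh$ are linear maps of $\mathbb R^{n+1,1}$ and act isometrically on $N$. Let $T_t$ be the isometry that multiplies $x^0\pm x^1$ by $e^{\pm t}$ and fixes the other coordinates, and let $X$ be the corresponding Killing field. Every point of $\Hh$ has the form $RT_do$ with $d\ge0$ and a rotation $R$ about $o$.

\begin{lem}\label{limit}
Let $L_j=R_jT_{d_j}$, where $d_j\to\infty$ and $R_je_1\to\zeta$. Then $w\circ L_j\to1$ locally uniformly, and
\begin{equation}\label{phiinf}
\phi\circ L_j\to\phi_\infty=\begin{cases}\phi_+(\zeta),&s+\xi_1>0,\\ \phi_-(\zeta),&s+\xi_1<0,\end{cases}
\end{equation}
locally uniformly in $\{s+\xi_1\ne0\}\subset N$. The function $\phi_\infty$ is invariant under all $T_t$.
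\end{lem}

\begin{proof}
We have $e^{-d_j}L_jy\to\frac12(y^0+y^1)(1,\zeta)$, and $y^0+y^1$ has the sign of $s+\xi_1$. Hence $L_jy$ tends to $(1,\zeta)$ resp.\ $(-1,-\zeta)$ in $\bar N$. The other statements are obvious.
\end{proof}

\section{The Beltrami map and weak solutions}\label{S:bel}

The Beltrami map $x\mapsto z=(x^i/x^0)$ identifies $\Hh$ with the open unit ball $\B\subset\R$, and $\Kk$ with the set of Euclidean bodies in $\B$. The half-space $\{x:\spd xy\le0\}$, whose exterior normal is $y$, becomes $\{z\cdot\xi\le s\}$. The inverse of the hyperbolic metric is $(1-\abs z^2)(\delta_{ij}-z_iz_j)$. Thus the volume element is $\rho(\abs z)dz$, and the covector $\xi\in S^n$ has at $z$ the length
\begin{equation}
\beta(z,\xi)=\sqrt{(1-\abs z^2)(1-(z\cdot\xi)^2)}.
\end{equation}
We identify $(z,\xi)\in\B\times S^n$ with the pair $(x,y)$, where $y\in S_x$ has the coordinates $(z\cdot\xi,\xi)$. In this way $w$ and $\phi$ become functions on $\B\times S^n$.

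Let $C\subset\bar\B$ be a Euclidean body with support function $h_C$. Almost every $z\in\partial C$ has a unique exterior unit normal $\xi_C(z)$. For almost every $\xi$ the supporting hyperplane with normal $\xi$ touches $C$ in a single point $z_C(\xi)$, which is the gradient of the homogeneous extension of $h_C$. We define two measures on $\B\times S^n$ by
\begin{align}
\int\psi\,d\mu_C&=\int_{\partial C}(\psi\beta)(z,\xi_C(z))\,\rho(\abs z)\,d\mathcal H^n(z),\\
\int\psi\,d\mu^*_C&=\int_{S^n}(\psi\beta)(z_C(\xi),\xi)\,\rho(h_C(\xi))\,d\xi,
\end{align}
for $\psi\in C^0_c(\B\times S^n)$. Up to continuous densities these are two of the support measures of $C$. They therefore depend weakly continuously on $C$, cf.\ \cite[Theorem 4.2.1]{Sch}. Moreover, $C_j\to C$ implies $z_{C_j}\to z_C$ almost everywhere.

For $C\in\Kk$ the measure $\mu_C$ is the hyperbolic area of $\partial C$. Since $\abs{z_C}^2=h_C^2+\abs{\nabla h_C}^2$, the measure $\mu_C^*$ is the area of the polar, i.e., of the spacelike Lipschitz graph $\{s=h_C(\xi)\}\subset N$. Hence both measures commute with isometries. Where $\partial C$ is $C^2$ and strictly convex we have $\mu_C^*=K\mu_C$, because the differential of $x\mapsto\tilde x$ is the Weingarten map.

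\begin{definition}
The \emph{defect} of $C$ is the measure
\begin{equation}
\delta_C=w\mu_C-\phi\mu_C^*.
\end{equation}
We call $C$ a \emph{weak solution} if $\delta_C=0$. A body $C\in\Kk$ is \emph{$\sigma$-critical} if $\delta_C\ge0$ and the total mass of $\delta_C$ is at most $\sigma$.
\end{definition}

\begin{lem}\label{reg}
Let $C\subset\bar\B$ be a weak solution with at most one point on $\partial\B$. Then $\partial C\cap\B$ is a strictly convex hypersurface of class $C^{m+2,\alpha}$ satisfying \eqref{eq}.
\end{lem}

\begin{proof}
Near any of its points, $\partial C\cap\B$ is the Euclidean graph of a convex Lipschitz function $v$. The condition $\delta_C=0$ says that
\begin{equation}\label{MA}
\det D^2v=wf\,\frac{\rho(\abs z)}{\rho(z\cdot\xi)}\,(1+\abs{Dv}^2)^{\frac{n+2}2}
\end{equation}
in the sense of Alexandrov, where $z$ is the point of the graph and $\xi$ its normal. Locally the right-hand side lies between positive constants.

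By Caffarelli's theorem \cite{C1}, the set where such a function agrees with a supporting affine function is either a single point or has no extreme point in the interior of the domain. A face of $C$ that is not a point has two extreme points, and one of them lies in $\B$. Hence all faces are points, and the graph of $v$ contains no segment.

It follows that $v\in C^{1,\gamma}_{\rm loc}$ for some $\gamma>0$, cf.\ \cite{C3}. The right-hand side of \eqref{MA} is then H\"older continuous, so $D^2v$ is H\"older continuous and positive definite by \cite{C2}. A second application of \cite{C2} and the Schauder theory give $v\in C_{\rm loc}^{m+2,\alpha}$.
\end{proof}

The ellipsoid
\begin{equation}
\mathcal E=\{z:\abs z^2+2z_1+z_1^2\le0\}
\end{equation}
is the closure of the horoball with ideal point $-e_1$ whose boundary passes through $o$. It meets $\partial\B$ only in $-e_1$. We say that $C\in\Kk$ is in \emph{normal position} if $0\in C\subset\mathcal E$. If $C\in\Kk$ is arbitrary, $p\in C$ is a point farthest from $o$, and $p=Lo$ with $L=RT_d$, then $L^{-1}C$ is in normal position, since $L^{-1}C\subset B_d(T_{-d}o)\subset\mathcal E$.

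\begin{lem}\label{volume}
Let $C\in\Kk$ be in normal position and $\mu_C^*\le A\mu_C$. Then the Euclidean volume $\abs C$ is at least $v_1=v_1(n,A)>0$.
\end{lem}

\begin{proof}
Let $U=\{\xi\in S^n:\abs{\xi-e_1}<\frac14\}$, and let $z\in\partial C$ have a normal $\xi\in U$. Then $z\cdot\xi\ge0$, hence $z_1\ge-\abs z/4$. Since $\abs z^2\le-2z_1$, we get $\abs z\le\frac12$. The Euclidean surface area measure of $C$ is therefore at least $(A\rho(\frac12))^{-1}d\xi$ on $U$.

By Cauchy's projection formula, the projection of $C$ onto any hyperplane has area at least
\begin{equation}
c_0=\frac1{2A\rho(\frac12)}\min_{\abs\eta=1}\int_U\abs{\xi\cdot\eta}\,d\xi>0.
\end{equation}
In particular, the Euclidean diameter of $C$ is bounded from below. Now project along a longest chord. The length of the chords parallel to it is a concave function on the projection, so that
\begin{equation}\label{voldiam}
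\abs C\ge\frac{c_0}{n+1}\diam C.\qedhere
\end{equation}
\end{proof}

We fix $A=\sup f\,\sup w$ and $v_0=v_1\inf w$. Since $\rho\ge1$, we conclude for $C\in\Kk$ that
\begin{equation}\label{v0}
\delta_C\ge0\quad\Longrightarrow\quad V(C):=\int_Cw\,d\vol\ge v_0.
\end{equation}

\section{Liouville's theorem in hyperbolic space}\label{S:liou}

The following theorem is proved by the reflection argument that do Carmo and Lawson \cite{dCL} used for the mean curvature.

\begin{thm}\label{liou}
Let $C\subset\Hh$ be a closed convex set with at most one ideal point. Suppose that its boundary is a smooth, strictly convex hypersurface of constant Gaussian curvature $c>1$. Then $C$ is a geodesic ball.
\end{thm}

\begin{proof}
For compact $C$ this is Alexandrov's theorem, cf.\ \cite{K}. Suppose that $C$ is not compact. We use the upper half-space model, with the ideal point of $C$ at $\infty$, and denote the Euclidean exterior normal by $\nu$. Fix $q\in\mathbb R^n\times\{0\}$. The inversion $I_t$ in the sphere $\{\abs{x-q}=t\}$ is a hyperbolic reflection. The caps
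\begin{equation}
C(t)=C\cap\{\abs{x-q}\le t\}
\end{equation}
are compact, and they are empty for small $t$. Call $t$ \emph{good} if $I_t$ maps $C\cap\{\abs{x-q}<t\}$ into the interior of $C$ and
\begin{equation}\label{good}
\nu\cdot(x-q)<0\qquad\text{on }\partial C\cap\{\abs{x-q}=t\}.
\end{equation}
The good values form an open set, since the caps are compact. This set contains every $t$ for which $C(t)$ is empty or a point.

Suppose that there is a first value $t$ that is not good. By continuity $I_tC(t)\subset C$. The reflection of $M'=\partial C\cap\{\abs{x-q}<t\}$ touches $\partial C$ from inside, either at a point of $I_tM'$ or at a boundary point where the expression in \eqref{good} vanishes. In both cases the two hypersurfaces are tangent there.In Beltrami coordinates they are strictly convex graphs that solve the same equation \eqref{MA}. Their difference has a sign and solves a linear elliptic equation. The strong maximum principle, Hopf's lemma and the connectedness of $M'$ yield $I_tM'\subset\partial C$. But then $C=C(t)\cup I_tC(t)$ is compact, a contradiction.

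Thus every $t$ is good, for every $q$, and $\nu\cdot(x-q)<0$ for all $x\in\partial C$ and all $q\in\mathbb R^n\times\{0\}$. This forces $\nu$ to be vertical. Hence $\partial C$ is a horosphere, contrary to $c>1$.
\end{proof}

\section{The functional}\label{S:fun}

For a continuous function $k:S^n\to(-1,1)$ let
\begin{equation}
G_\phi[k]=\int_{S^n}\int_0^{k(\xi)}\phi(s,\xi)\rho(s)\,ds\,d\xi .
\end{equation}
We put $G_\phi(C)=G_\phi[h_C]$ and $P_\phi(x)=G_\phi(\{x\})$. The same notation is used for other bounded functions in place of $\phi$, and the index is omitted when $\phi=f^{-1}$. Since $\phi>0$, the functional $G$ is monotone, and
\begin{equation}\label{mono}
G(C)\ge P(x)\qquad\forall\,x\in C.
\end{equation}
If $\phi(y)=\phi(-y)$, in particular if $\phi$ is constant, then $P_\phi=0$.

\begin{lem}\label{pot}
For every isometry $L$ we have
\begin{equation}\label{transf}
G_\phi(LC)=P_\phi(Lo)+G_{\phi\circ L}(C).
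\end{equation}
The function $P$ satisfies \eqref{gradP}. With $\kappa=\int_{\{\xi_1>0\}}\xi_1\,d\xi$, its radial derivative satisfies
\begin{equation}\label{radial}
\frac{d}{dt}P(RT_to)\to\kappa\,(\phi_+-\phi_-)(Re_1)\qquad\text{as }t\to\infty,
\end{equation}
uniformly in $R$.
\end{lem}

\begin{proof}
The inequality $s<h_C(\xi)$ means $\max_{x\in C}\spd xy>0$. Hence
\begin{equation}
G_\phi(C)-P_\phi(p)=\int_N\big(1_{\{\max_C\spd{\cdot}y>0\}}-1_{\{\spd py>0\}}\big)\phi\,dy,
\end{equation}
and \eqref{transf} follows from the invariance of $dy$. At $o$ we have
\begin{equation}\label{Pato}
P_\phi(z)=\int_{S^n}\phi(0,\xi)\,z\cdot\xi\,d\xi+o(\abs z),
\end{equation}
which is \eqref{gradP} there. Formula \eqref{transf}, applied to points, gives \eqref{gradP} everywhere. Finally, the derivative in \eqref{radial} equals $\int(\phi\circ RT_t)(0,\xi)\,\xi_1\,d\xi$, and Lemma~\ref{limit} applies.
\end{proof}

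For $D\in\Kk$ and $0\le\psi\in C^0(S^n)$ we consider, besides $D_t$, the Wulff shapes
\begin{equation}
D^t=\{z:z\cdot\xi\le h_D(\xi)-t\psi(\xi)\ \ \forall\,\xi\in S^n\}\subset D,\qquad t\ge0.
\end{equation}

\begin{lem}\label{var}
We have
\begin{equation}\label{outer}
\frac d{dt}G(D_t)=\int\phi\,d\mu^*_{D_t},\qquad\frac d{dt}V(D_t)=\int w\,d\mu_{D_t}.
\end{equation}
As long as $D^t$ has interior points, it depends continuously on $(D,t)$, and
\begin{equation}\label{inner}
\frac d{dt}V(D^t)=-\int\psi(\xi)\beta^{-1}w\,d\mu_{D^t}.
\end{equation}
\end{lem}

\begin{proof}
The second formula in \eqref{outer} is the coarea formula. As to the first, $D_t$ is the union of the balls of radius $t$ about the points of $D$, so that
\begin{equation}
h_{D_t}(\xi)=\max_{z\in D}\{z\cdot\xi+t\beta(z,\xi)\}+O(t^2).
\end{equation}
For almost every $\xi$ the derivative at $t=0$ is $\beta(z_D(\xi),\xi)$. Dominated convergence gives the formula for the right derivative at $t=0$, and then at every $t$, since $(D_t)_{t'}=D_{t+t'}$. The right derivative is continuous, hence it is the derivative.

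Formula \eqref{inner} is a weighted form of Alexandrov's variational lemma; we recall the proof, cf.\ \cite{HLYZ}. Place the Euclidean origin at an interior point of $D^t$. The radial function $r_t$ of $D^t$ is given by
\begin{equation}
r_t(\eta)^{-1}=\max_{\xi\in S^n}\frac{\eta\cdot\xi}{h_D(\xi)-t\psi(\xi)},\qquad\eta\in S^n.
\end{equation}
It is thus locally Lipschitz in $(h_D,t)$, uniformly in $\eta$. Any maximizer $\xi$ is a normal of $D^t$ at $r_t\eta$. For almost every $\eta$ the maximizer is therefore unique, and then $\dot r_t=-\psi(\xi)/(\eta\cdot\xi)$. Now integrate in polar coordinates and use $d\mathcal H^n=r_t^n(\eta\cdot\xi)^{-1}d\eta$.
\end{proof}

The next lemma is an identity of Kazdan--Warner type.

\begin{lem}\label{KW}
Let $C\in\Kk$, and let $\phi$ be any bounded Borel function on $N$ that is continuous at $(h_C(\xi),\xi)$ for almost every $\xi$. Then
\begin{equation}\label{flux}
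\frac d{dt}G_\phi(T_tC)_{|_{t=0}}=\int\phi(y)\spd{X(x)}y\,d\mu^*_C,\qquad\spd{X(x)}y=x^0y^1-x^1y^0.
\end{equation}
If $\mu_C=\phi\mu_C^*$, this derivative vanishes.
\end{lem}

\begin{proof}
In Beltrami coordinates $X(z)=e_1-z_1z$. For almost every $\xi$ the derivative of $h_{T_tC}(\xi)$ at $t=0$ is $X(z_C(\xi))\cdot\xi=\beta\spd Xy$, and \eqref{flux} follows by dominated convergence. If $\mu_C=\phi\mu_C^*$, the integral is the flux of the divergence free field $X$ through $\partial C$.
\end{proof}

We now define the functional $J$ on $\Kk$ by
\begin{equation}
J=G-V-\theta(V),\qquad\theta(v)=v^{-1}\max(v_0-v,0)^2.
\end{equation}
The function $\theta$ is of class $C^1$, is nonincreasing, and tends to $\infty$ as $v\to0$. By \eqref{v0} it vanishes on all $\sigma$-critical bodies. Its purpose is to make the sets
\begin{equation}\label{cpt}
\{C\in\Kk:C\subset B_r(o),\ J(C)\ge a\}
\end{equation}
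compact. They are indeed compact by Blaschke's selection theorem, since the volume is bounded from below on them.

\begin{lem}\label{balls}
\textup{(i)} The function $r\mapsto\sup_p\{J(B_r(p))-P(p)\}$ is bounded from above, and it tends to $-\infty$ as $r\to0$ and as $r\to\infty$.

\textup{(ii)} If $f_+=f_-$, then $\limsup_{p\to\infty}\{J(B_r(p))-E(p)\}\le0$, uniformly for bounded $r$.
\end{lem}

\begin{proof}
Write $p=Lo$ with $L=RT_d$. By \eqref{transf}, $(G-V)(B_r(p))-P(p)$ equals
\begin{equation}\label{ballint}
\int_0^r\!\!\int_{S^n}\big\{\phi(L(\sinh t,\xi\cosh t))\cosh^nt-w(L(\cosh t,\xi\sinh t))\sinh^nt\big\}\,d\xi\,dt,
\end{equation}
where the arguments are written as vectors in $\mathbb R^{n+1,1}$. The time components of both arguments are at least $\cosh d\,(\sinh t-\abs{\xi_1}\cosh t)$. For $\abs{\xi_1}<1$ this tends to $\infty$ with $t$, uniformly in $d$. Since $\max\phi_+<1$ and $w\to1$, there is $\epsilon>0$ such that the inner integral is less than $-\epsilon\cosh^nt$ for all large $t$ and all $p$. Together with the properties of $\theta$ this proves (i).

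If $f_+=f_-$ and $p$ tends to the ideal point $\zeta$, then by Lemma~\ref{limit} the expression \eqref{ballint} tends to $\abs{S^n}\int_0^r(\phi_+(\zeta)\cosh^nt-\sinh^nt)\,dt\le e(f_+(\zeta))$, uniformly for bounded $r$. This proves (ii).
\end{proof}

\section{A priori estimates}\label{S:apr}

Since solutions are $0$-critical, the following theorem contains Theorem~\ref{compact}. No bound for $J$ is assumed.

\begin{thm}\label{PS}
Let $C_j\in\Kk$ be $\sigma_j$-critical, where $\sigma_j\to0$. After passing to a subsequence, one of the following holds.
\begin{enumerate}[\upshape(i)]
\item The $C_j$ converge in $\Kk$ to a body bounded by a solution of \eqref{eq}.
\item There are isometries $L_j$ such that the points $p_j=L_jo\in C_j$ tend to an ideal point $\zeta$ with $f_+(\zeta)=f_-(\zeta)$, the bodies $L_j^{-1}C_j$ converge in $\Kk$ to a geodesic ball, and
\begin{equation}\label{energy}
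J(C_j)-E(p_j)\to0.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $p_j=L_jo$, $L_j=R_jT_{d_j}$, be a point of $C_j$ farthest from $o$. Suppose first that the $d_j$ are bounded. By \eqref{v0} a subsequence converges in $\Kk$. The limit is a weak solution by weak continuity, and Lemma~\ref{reg} gives (i).

Assume now that $d_j\to\infty$ and $R_je_1\to\zeta$. The bodies $C_j'=L_j^{-1}C_j$ are in normal position, and $\abs{C_j'}\ge v_1$ by Lemma~\ref{volume}. Hence a subsequence converges in the Euclidean Hausdorff metric to a Euclidean body $C\subset\mathcal E$. We claim that
\begin{equation}\label{limeq}
\mu_C=\phi_\infty\mu^*_C,
\end{equation}
with $\phi_\infty$ as in \eqref{phiinf}.

Let $\psi\in C_c^0(\B\times S^n)$. Since the measures commute with isometries,
\begin{equation}
\Big|\int\psi\,(w\circ L_j)\,d\mu_{C'_j}-\int\psi\,(\phi\circ L_j)\,d\mu^*_{C'_j}\Big|\le\sigma_j\sup\abs\psi .
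\end{equation}
The first integral tends to $\int\psi\,d\mu_C$. The second is an integral over $S^n$ with a uniformly bounded integrand. The homogeneous Lipschitz function $h_C(\xi)+\xi_1$ has the gradient $z_C(\xi)+e_1$, which vanishes almost everywhere on its zero set. Thus, for almost every $\xi$,
\begin{equation}\label{alt}
h_C(\xi)+\xi_1\ne0\qquad\text{or}\qquad z_C(\xi)=-e_1.
\end{equation}
In the first case the integrand converges by Lemma~\ref{limit}. In the second it vanishes for large $j$, because $\psi$ has compact support. Dominated convergence yields \eqref{limeq}.

Next we show that $-e_1\notin C$. Otherwise $h_C(\xi)+\xi_1\ge0$ for all $\xi$, and by \eqref{alt} equation \eqref{limeq} reads $\mu_C=\phi_+(\zeta)\mu_C^*$. By Lemma~\ref{reg}, applied with constant data, $\partial C\cap\B$ is smooth and strictly convex with constant curvature $f_+(\zeta)>1$. It has exactly one ideal point, which contradicts Theorem~\ref{liou}.

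Therefore $C\in\Kk$, and $C_j'\to C$ in $\Kk$. In view of \eqref{alt}, Lemma~\ref{KW} applies to $\phi_\infty$. Using \eqref{transf}, the invariance of $\phi_\infty$ under $T_t$, and \eqref{Pato}, we obtain
\begin{equation}
0=\frac d{dt}G_{\phi_\infty}(T_tC)_{|_{t=0}}=\frac d{dt}P_{\phi_\infty}(T_to)_{|_{t=0}}=\kappa\,(\phi_+(\zeta)-\phi_-(\zeta)).
\end{equation}
So $\phi_\infty$ is constant. By Lemma~\ref{reg} and Theorem~\ref{liou}, $C$ is a ball whose radius satisfies $\coth^nr=f_+(\zeta)$.

Finally, $\theta(V(C_j))=0$, and $G_1$ is invariant under isometries. Hence \eqref{transf} gives
\begin{equation}
\begin{aligned}
J(C_j)-P(p_j)&=G_{\phi\circ L_j}(C_j')-\int_{C_j'}w\circ L_j\,d\vol\\
&\to\phi_+(\zeta)G_1(C)-\vol(C)=e(f_+(\zeta)),
\end{aligned}
\end{equation}
which is \eqref{energy}.
\end{proof}

\section{Deformations}\label{S:def}

\begin{lem}\label{local}
Let $\sigma>0$, and suppose that $C\in\Kk$ is not $\sigma$-critical. Then there are an open neighbourhood $\mathcal U$ of $C$, a number $t_0>0$ and a continuous map $\Psi:\mathcal U\times[0,t_0]\to\Kk$ such that
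\begin{equation}\label{defo}
\Psi(D,0)=D,\qquad\Psi(D,t)\subset D_t,\qquad J(\Psi(D,t))\le J(D)-\sigma t.
\end{equation}
\end{lem}

\begin{proof}
(i) Suppose that $\delta_C\ge0$, so that its total mass exceeds $\sigma$. By \eqref{v0} we have $\theta'(V(C))=0$. By \eqref{outer} the derivative of $J(D_t)$ is continuous in $(D,t)$ and less than $-\sigma$ at $(C,0)$. We may thus take $\Psi(D,t)=D_t$.

(ii) Suppose that $\delta_C$ is not nonnegative. We claim that the projection of $\beta^{-1}\delta_C$ to $S^n$ is not nonnegative either. Indeed, let $\Omega$ be the set of those $\xi$ whose supporting hyperplane touches $C$ in a single point. Over $S^n\setminus\Omega$ the measure $\mu_C^*$ vanishes, so $\delta_C\ge0$ there. Over $\Omega$ both measures are carried by the graph of $z_C$, on which the projection is injective. This proves the claim.

Consequently there is $0\le\psi\in C^0(S^n)$ with $\int\psi\beta^{-1}d\delta_C<0$. After multiplying $\psi$ by a constant we may assume that
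\begin{equation}
\int\psi\beta^{-1}\,d\delta_C<-\sigma .
\end{equation}
Put $\Psi(D,t)=D^t$. The inclusion in \eqref{defo} holds regardless of the size of $\psi$, because $D^t\subset D$. Since $h_{D^t}\le h_D-t\psi$, we have
\begin{equation}
J(D^t)\le G[h_D-t\psi]-V(D^t)-\theta(V(D^t)),
\end{equation}
with equality for $t=0$. By \eqref{inner} the derivative of the right-hand side is continuous in $(D,t)$. At $(C,0)$ it equals
\begin{equation}
\int\psi\beta^{-1}\,d\delta_C+\theta'(V(C))\int\psi\beta^{-1}w\,d\mu_C<-\sigma,
\end{equation}
since $\theta'\le0$. This proves \eqref{defo} near $(C,0)$.
\end{proof}

\begin{lem}\label{global}
Let $\mathcal A\subset\mathcal O\subset\Kk$, with $\mathcal A$ closed and $\mathcal O$ open. Assume that $J$ is bounded from below on $\mathcal A$ and that $\mathcal A$ contains no $\sigma$-critical body, where $\sigma>0$. Let $Q$ be compact, $\Sigma:Q\to\Kk$ continuous, and $\tau>0$.

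Then there is a continuous map $\Sigma':Q\to\Kk$ that agrees with $\Sigma$ outside $\Sigma^{-1}(\mathcal O)$ and has the following property. For every $q\in Q$, either
\begin{equation}\label{drop}
J(\Sigma'(q))\le J(\Sigma(q))-\sigma\tau,
\end{equation}
or there is a body $D\notin\mathcal A$ with
\begin{equation}\label{exit}
J(\Sigma'(q))\le J(D)\le J(\Sigma(q))\quad\text{and}\quad\Sigma'(q)\subset D_\tau.
\end{equation}
\end{lem}

\begin{proof}
Choose $r$ such that all $\Sigma(q)$ lie in $B_r(o)$. The set $\mathcal A'$ of bodies in $\mathcal A$ contained in $B_{r+\tau}(o)$ is compact, cf.\ \eqref{cpt}. Cover it by finitely many neighbourhoods $\mathcal U_1,\dots,\mathcal U_l\subset\mathcal O$ as in Lemma~\ref{local}, with deformations $\Psi_i$. Choose continuous functions $\chi_i\ge0$ with compact support in $\mathcal U_i$ such that $\chi=\sum\chi_i\le1$ and $\chi=1$ on $\mathcal A'$.

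For $\epsilon>0$ and $D\in\Kk$ define
\begin{equation}
D^{(0)}=D,\qquad D^{(i)}=\Psi_i(D^{(i-1)},\epsilon\chi_i(D)),\qquad\Phi(D)=D^{(l)},
\end{equation}
where $D^{(i)}=D^{(i-1)}$ if $\chi_i(D)=0$. By induction on $i$, we have $D^{(i)}\to D$ as $\epsilon\to0$, uniformly on the compact set $\supp\chi$. Hence, for small $\epsilon$, the body $D^{(i-1)}$ lies in $\mathcal U_i$ whenever $D\in\supp\chi_i$. Thus $\Phi$ is well defined and continuous. It is the identity outside $\mathcal O$, and
\begin{equation}
\Phi(D)\subset D_\epsilon,\qquad J(\Phi(D))\le J(D)-\sigma\epsilon\chi(D).
\end{equation}

Take $\epsilon=\tau/k$ with a large integer $k$, and let $\Sigma'=\Phi^k\circ\Sigma$. If the bodies $\Phi^i(\Sigma(q))$, $0\le i<k$, all lie in $\mathcal A$, then they lie in $\mathcal A'$, and \eqref{drop} holds. Otherwise one of them satisfies \eqref{exit}.
\end{proof}

\section{Existence of a stationary solution}\label{S:ex}

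We can now prove Theorem~\ref{main}. Let $E_\infty\in[-\infty,\infty]$ be the limit of $E$, and assume that \eqref{eq} has no solution. Theorem~\ref{PS} then has two consequences.
\begin{enumerate}[(a)]
\item If $E_\infty\notin[a,b]$, there is $\sigma>0$ such that no body with $a\le J\le b$ is $\sigma$-critical.
\item There is $\sigma_0\in(0,1)$ such that no body meeting $B_1(o)$ is $\sigma_0$-critical.
\end{enumerate}
We apply Lemma~\ref{global} with $\mathcal A=\{a\le J\le b\}$, $\mathcal O=\{J>a'\}$ and $\sigma\tau>b-a$. In view of (a) this gives
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item Let $a'<a$, and let $\Sigma:Q\to\Kk$ be continuous on a compact set, with $J\circ\Sigma\le b$ and $E_\infty\notin[a,b]$. Then there is a continuous $\Sigma'$ with $J\circ\Sigma'<a$ that agrees with $\Sigma$ wherever $J\circ\Sigma\le a'$.
\end{enumerate}

We shall use the family
\begin{equation}
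\Sigma(p,r)=B_r(p),\qquad(p,r)\in Q=B_d(o)\times[r_0,r_1].
\end{equation}
The radii are always chosen such that $V(B_{r_0}(p))<v_0<V(B_{r_1}(p))$ for all $p$. We call $\{r=r_0\}$ the bottom and $\{r=r_1\}$ the top of $Q$.

\begin{lem}\label{link}
Let $\Sigma':Q\to\Kk$ be continuous and equal to $\Sigma$ on $\partial Q$. Let $g\in C^0(Q)$ be negative on the bottom and positive on the top. Then there is $q\in Q$ with $g(q)=0$ and $o\in\Sigma'(q)$.
\end{lem}

\begin{proof}
Let $\bar x(C)$ be the point of $\Hh$ proportional to the vector $\int_Cx\,d\vol$. It lies in $C$, depends continuously on $C$, and is the center if $C$ is a ball. In Beltrami coordinates, the restriction of $(\bar x\circ\Sigma',g)$ to $\partial Q$ is linearly homotopic, through maps without zeros, to $(p,r-\frac12(r_0+r_1))$. The latter has degree one, so the former has a zero in $Q$.
\end{proof}

By \eqref{mono} we have
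\begin{equation}\label{lower}
J(C)\ge P(x)-v_0\qquad\text{if }V(C)=v_0\text{ and }x\in C.
\end{equation}
Since $E-P$ is bounded, we may distinguish three cases.

\medskip
\emph{Case 1: $E_\infty=\infty$.} Then $P$ is bounded from below; let $a=\inf P-v_0$. By Lemma~\ref{balls} we can choose $r_0,r_1$ such that $J\le a-1$ at both ends of the path $r\mapsto B_r(o)$. By (c) there is a path with the same ends on which $J<a$. It contains a body with $V=v_0$, contrary to \eqref{lower}.

\medskip
\emph{Case 2: $E_\infty=-\infty$.} Then $P$ is bounded from above and tends to $-\infty$. Let $a=P(o)-v_0$. By Lemma~\ref{balls} we can choose $r_0,r_1$ and $d$ such that $J\circ\Sigma\le a-1$ on $\partial Q$. By (c) there is $\Sigma'$, equal to $\Sigma$ on $\partial Q$, with $J\circ\Sigma'<a$. Lemma~\ref{link} with $g=V\circ\Sigma'-v_0$ contradicts \eqref{lower}.

\medskip
\emph{Case 3: $E_\infty$ is finite.} Then $P$ is bounded, and \eqref{radial} implies $f_+=f_-$. Put
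\begin{equation}
a=\min(\inf P-v_0,\,E_\infty-1),\qquad\epsilon=\sigma_0/4.
\end{equation}
By Lemma~\ref{balls}\,(i) we can choose $r_0,r_1$ such that $J(B_{r_i}(p))\le a-1$ for $i=0,1$ and all $p$. By Lemma~\ref{balls}\,(ii) we can then choose $d$ so large that $J\circ\Sigma\le E_\infty+\epsilon$ on $\partial Q$, and that $\Sigma(p,r)$ does not meet $B_2(o)$ for $p\in\partial B_d(o)$. We now deform three times.

First, (c) provides a family $\Sigma'$, equal to $\Sigma$ on $\partial Q$, with
\begin{equation}
J\circ\Sigma'<E_\infty+2\epsilon .
\end{equation}

Secondly, in view of (b), we can apply Lemma~\ref{global} to $\Sigma'$ with $\sigma=\sigma_0$, $\tau=1$ and
\begin{equation}
\begin{aligned}
\mathcal A&=\{C:J(C)\ge a,\ \dist(o,C)\le1\},\\
\mathcal O&=\{C:J(C)>a-1,\ \dist(o,C)<2\}.
\end{aligned}
\end{equation}
The resulting family $\Sigma''$ still equals $\Sigma$ on $\partial Q$. We claim that
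\begin{equation}\label{below}
o\in\Sigma''(q)\quad\Longrightarrow\quad J(\Sigma''(q))<E_\infty.
\end{equation}
If \eqref{drop} holds, this follows from $2\epsilon<\sigma_0$. If \eqref{exit} holds, then $\dist(o,D)\le1$ and $D\notin\mathcal A$. Hence $J(\Sigma''(q))\le J(D)<a<E_\infty$.

The relatively open set $\{J\circ\Sigma''<E_\infty\}\subset Q$ contains the bottom and the top. Let $U$ be the component containing the bottom. Suppose that the top lies in another component. Then
\begin{equation}
g=\dist(\cdot,U)-\dist(\cdot,Q\setminus U)
\end{equation}
is negative on the bottom and positive on the top. It vanishes only on the relative boundary of $U$, where $J\circ\Sigma''\ge E_\infty$. By Lemma~\ref{link} this contradicts \eqref{below}.

Hence $U$ contains a path from the bottom to the top. Its image is a path in $\Kk$ from a ball of radius $r_0$ to a ball of radius $r_1$, along which $\max J<E_\infty$.

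Thirdly, we apply (c) to this path. We obtain a path with the same ends on which $J<a$. As in Case 1, this contradicts \eqref{lower}, and Theorem~\ref{main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i) the function $\phi_+-\phi_-$ has a fixed sign on $S^n$. By \eqref{radial}, $P$ and $E$ tend to $\infty$ or to $-\infty$. In case (ii) we have $P=0$ and $E=e(c)$. For the last statement take $f=c$, and let $w$ be the given function divided by $c$.
\end{proof}

\section{Obstructions}\label{S:obs}

At a point farthest from $o$, any closed hypersurface has $K>1$. Thus \eqref{problem} has no solution for $f\le1$. The next proposition shows that the hypothesis on $E$ cannot be dropped either, and that both terms of $E$ matter.

\begin{prop}
Let $c>1$ and $f^{-1}=c^{-1}+\epsilon g$ with a small $\epsilon>0$. Then \eqref{problem} has no closed, strictly convex solution in either of the following cases.
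\begin{enumerate}[\upshape(i)]
\item $g=2s\xi_1/(1+\xi_1^2)$. Here $P=0$, but $f_+$ is not constant.
\item $g\ge0$ is smooth, tends to zero at infinity, and is positive exactly on $\{y^1>\abs{y^0}\}$. Here $f_+=f_-=c$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\partial C$ is a solution. Since $G_1$ is invariant under isometries, Lemma~\ref{KW} yields
\begin{equation}\label{zero}
\frac d{dt}G_g(T_tC)_{|_{t=0}}=0.
\end{equation}

(i) With $a=y^0+y^1$ and $b=y^0-y^1$ we have
\begin{equation}
g(T_ty)=\frac{e^{2t}a^2-e^{-2t}b^2}{e^{2t}a^2+e^{-2t}b^2+2},
\end{equation}
which has a positive derivative with respect to $t$ unless $a=b=0$. Let $\hat C\subset N$ be the set of oriented hyperplanes meeting $C$. Since $g(y)=g(-y)$, formula \eqref{transf} gives
\begin{equation}
G_g(T_tC)=G_{g\circ T_t}(C)=\tfrac12\int_{\hat C}g(T_ty)\,dy,
\end{equation}
contrary to \eqref{zero}.

(ii) Where $g>0$ we have $x^0y^1-x^1y^0>0$, because $x^0>\abs{x^1}$. Moreover, $g$ is positive at the point $(h_C(e_1),e_1)$ of the polar. Hence the integral in \eqref{flux}, formed with $g$, is positive, again contrary to \eqref{zero}.
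\end{proof}

\section{The Euclidean case}\label{S:euc}

It remains to prove Theorem~\ref{euclid}. We replace $\B$ by $\R$, put $\rho=\beta=1$, and use Euclidean distances, so that
\begin{equation}
G(C)=\int_{S^n}\phi\,h_C\,d\xi,\qquad V(C)=\int_Cw\,dz.
\end{equation}
By \eqref{mink}, $G$ is invariant under translations and $P=0$.

If $\delta_C\ge0$, the proof of Lemma~\ref{volume} applies with $U=S^n$ and gives \eqref{v0} and \eqref{voldiam}. We define $J$ as before. Lemmas~\ref{reg}, \ref{var}, \ref{local} and~\ref{global} and the inequality \eqref{lower} then hold with the same proofs.

Let $C$ be $\sigma$-critical with $\sigma\le1$. Then
\begin{equation}
\mathcal H^n(\partial C)\,\inf w\le1+\int_{S^n}\phi\,d\xi .
\end{equation}
The isoperimetric inequality bounds $\abs C$, and \eqref{voldiam} bounds the diameter. Hence every sequence of $\sigma_j$-critical bodies with $\sigma_j\to0$ has a subsequence that converges in $\Kk$ after translations. Assume again that there is no solution.

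If $w$ is periodic, the translations can be taken from the lattice, and the limit would be a solution. So there is $\sigma>0$ for which no body is $\sigma$-critical, and (c) of Section~\ref{S:ex} holds for all intervals. Since $J(B_r(0))\to-\infty$ as $r\to0$ and as $r\to\infty$, the argument of Case 1 gives a contradiction.

If $w$ has a limit, we may assume that it is $1$. By Minkowski's theorem there is a body $C_0$ with surface area measure $\phi\,d\xi$, and it is unique up to translations \cite[Chapter 8]{Sch}. We place its centroid at the origin, and note that $G(C_0)=(n+1)\abs{C_0}$. A sequence as above must tend to infinity. Its translates then converge to a translate of $C_0$, and $J$ tends to
\begin{equation}
E_\infty=n\abs{C_0}.
\end{equation}
Thus (a), (b) and (c) of Section~\ref{S:ex} hold.

We now take $\Sigma(p,r)=p+rC_0$, and use the centroid in the proof of Lemma~\ref{link}. As $r\to0$ or $r\to\infty$, the value $J(\Sigma(p,r))$ tends to $-\infty$ uniformly in $p$. Uniformly for bounded $r$ we have
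\begin{equation}
\limsup_{p\to\infty}J(\Sigma(p,r))\le\big((n+1)r-r^{n+1}\big)\abs{C_0}\le E_\infty.
\end{equation}
These two facts replace Lemma~\ref{balls}, and the argument of Case 3 gives a contradiction.\qed

\end{document}
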